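# Complete Test Problems for the Linear Stability of Multirate Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of a multirate method is usually judged on a scalar or a $2\times2$ test problem, although the fast and slow Jacobians of a system cannot in general be diagonalized together. This work determines how large a test problem has to be. A method with $s$ slow stages is stable for all additively partitioned linear systems with strictly dissipative parts if and only if it is stable for those of dimension at most $s^2$. For component partitioned systems and implicit slow stages, $s^2$ fast and $s$ slow components suffice. These sizes do not depend on the multirate ratio, the fast method, the coupling, or the number of stored values. In neither case can $s^2$ be lowered. We also give equivalent positivity conditions on $s\times s$ matrices and, in the additive case, norm bounds that hold in every dimension. As an application, the compound-fast backward Euler method is shown to be stable for all strictly dissipative component partitioned systems exactly when it uses linear interpolation and at most six micro-steps.

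## 1 Introduction

When a differential equation contains processes with very different time scales, it is wasteful to advance all of them with the smallest timestep. Multirate methods split the right-hand side additively,

$$y'=f^{\mathrm f}(y)+f^{\mathrm s}(y), \tag{1.1}$$

and take $M$ micro-steps for the fast term during one macro-step $H$ for the slow term. The system is *component partitioned* if $y=(y^{\mathrm f},y^{\mathrm s})$ and each term acts only in the equations for its own components.

For stiff problems, stability decides whether the macro-step can actually be taken. Single rate theory rests on the fact that one scalar test equation settles stability for every dissipative linear system [8]. Multirate methods have lacked such a test since Gear introduced a $2\times2$ model problem [5]. That problem was later used in [9, 10, 16]. Block systems were considered for particular schemes in [1, 6, 18], and a four-dimensional model was recently proposed in [2]. Algebraic stability of generalized additive Runge–Kutta (GARK) methods [7, 15] covers all dimensions, but it is only a sufficient condition. Roberts, Loffeld, Sarshar, Woodward and Sandu [13] showed that neither scalar nor real $2\times2$ A-stability implies the other, and asked which test problem ought to be used.

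The closest general results come from control theory and free analysis. There, robust stability is characterized by multipliers once the uncertain parameters are allowed to be matrices [3, 4]. Volčič [20] proved that a $\delta\times\delta$ linear pencil is nonsingular on all tuples of matrices with positive definite imaginary parts if and only if it is equivalent to a block triangular pencil whose diagonal blocks satisfy a positivity condition. He also proved that matrices of size $\delta$ detect every failure. For (1.1), this yields a test dimension equal to the total number of stages, which grows with $M$. It does not directly cover component partitioned systems.

This work answers the question of [13] for dissipative systems. The test dimension is governed by the number $s$ of slow stages alone, and it equals $s^2$. Theorems 3.5 and 3.6 prove sufficiency for the two kinds of partitioning, and Theorem 3.7 proves that no smaller size works. The triangular form of our criterion, and the induction that produces it, follow Volčič. The additive case $s=1$ corresponds to a classical exactness result for the structured singular value [12]. The new results are the bound independent of $M$, its optimality, the component partitioned theory, and the application.

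Section 2 fixes the methods and test problems. Section 3 develops the stability theory, Section 4 applies it to the compound-fast backward Euler method, and Section 5 concludes.

## 2 Multirate Methods in General Linear Form

We consider methods of the form

$$Y=H(\mathbf A\otimes I)F+(\mathbf U\otimes I)y^{[n]},\qquad y^{[n+1]}=H(\mathbf B\otimes I)F+(\mathbf V\otimes I)y^{[n]}. \tag{2.1}$$

The vector $F$ lists $f^{\mathrm f}$ at any finite number of fast stages and $f^{\mathrm s}$ at $s\ge1$ slow stages. All micro-steps are counted among the fast stages. The coefficients are real, and $\mathbf V$ has spectral radius at most one. Multirate GARK methods have $\mathbf U=\mathbb 1$, $\mathbf B=\mathbf b^T$ and $\mathbf V=1$. Multirate multistep methods are also included.

### 2.1 Test Problems

Write $\operatorname{Re}X=(X+X^*)/2$. A matrix is *strictly dissipative* if $\operatorname{Re}X\prec0$ and *accretive* if $\operatorname{Re}X\succeq0$. Let $\mathbb C^-$ be the open left half-plane.

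An **additive problem** has $Hf^{\mathrm f}(y)=Z_{\mathrm f}y$ and $Hf^{\mathrm s}(y)=Z_{\mathrm s}y$, with complex strictly dissipative matrices $Z_{\mathrm f},Z_{\mathrm s}$.

A **component problem** is the component partitioned system $Hy'=Zy$, where

$$Z=\begin{bmatrix}Z_{\mathrm f}&W_{\mathrm s}\\ W_{\mathrm f}&Z_{\mathrm s}\end{bmatrix}$$

is strictly dissipative. Only the full matrix is restricted, so the coupling blocks may be arbitrarily large. A real $2\times2$ matrix with negative diagonal and positive determinant has this form after one component is rescaled. Component problems therefore generalize the real 2D test problem of [10, 13].

Both classes are invariant under changes of $H$. A complex problem of dimension $d$ is a real problem of dimension $2d$.

**Definition 2.1.** A method is *stable* for a linear problem if its stage equations are uniquely solvable and its amplification matrix $T$ has spectral radius at most one.

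Let $\mathbb E=\{|\lambda|>1\}\cup\{\infty\}$ and

$$\mathbf A_\lambda=\mathbf A+\mathbf U(\lambda I-\mathbf V)^{-1}\mathbf B=\begin{bmatrix}\mathbf A^{\mathrm{ff}}_\lambda&\mathbf A^{\mathrm{fs}}_\lambda\\ \mathbf A^{\mathrm{sf}}_\lambda&\mathbf A^{\mathrm{ss}}_\lambda\end{bmatrix}.$$

Let $\mathbf Z$ be the block diagonal matrix that maps $Y$ to $HF$. Substituting $y^{[n+1]}=\lambda y^{[n]}$ in (2.1) shows that the method is stable if and only if

$$F=\mathbf Z(\mathbf A_\lambda\otimes I)F \tag{2.2}$$

has only the zero solution for every $\lambda\in\mathbb E$. The value $\lambda=\infty$ accounts for solvability of the stages.

Stability of the fast method alone is the condition

$$\det(I-z\mathbf A_\lambda^{\mathrm{ff}})\ne0\qquad(z\in\mathbb C^-,\ \lambda\in\mathbb E). \tag{2.3}$$

Under (2.3), the following $s\times s$ matrices are holomorphic in $z\in\mathbb C^-$:

$$\Lambda_\lambda=\mathbf A_\lambda^{\mathrm{ss}},\qquad \Psi_\lambda(z)=\mathbf A^{\mathrm{sf}}_\lambda(I-z\mathbf A_\lambda^{\mathrm{ff}})^{-1}\mathbf A^{\mathrm{fs}}_\lambda,\qquad \Phi_\lambda(z)=\Lambda_\lambda+z\Psi_\lambda(z).$$

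### 2.2 Lists of Stage Vectors

A *list* $K=(K_1,\dots,K_s)$ of vectors in $\mathbb C^d$ is identified with the $s\times d$ matrix whose rows are $K_i^T$. Problem matrices act on each member of a list, and $s\times s$ coefficient matrices combine the members. For a matrix function $\Theta$, the list $\Theta(Z)K$ has members $\sum_j\Theta_{ij}(Z)K_j$. If $Z=\operatorname{diag}(z_k)$ and $K$ has columns $x_k$, then $\Theta(Z)K$ has columns $\Theta(z_k)x_k$.

With $\langle a,b\rangle=b^*a$, let $[Y,K]=YK^*$ be the matrix with entries $\langle Y_i,K_j\rangle$. For $c\in\mathbb C^s$, put $K_c=\sum_i\bar c_iK_i$. Then

$$c^*[Y,K]c=\langle Y_c,K_c\rangle .$$

In particular, $\operatorname{Re}[Y,ZY]\preceq0$ when $Z$ is strictly dissipative, and its trace is negative unless $Y=0$.

## 3 Multirate Linear Stability Analysis

### 3.1 Reduced Equations

Eliminating the fast stages from (2.2) will lead to one of the equations

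$$K=Z_{\mathrm s}\,\Theta(Z_{\mathrm f})K, \tag{3.1}$$

$$(\kappa,K)=Z\,\big(\Theta(Z_{\mathrm f})\kappa,\ \Lambda K\big). \tag{3.2}$$

Here $\Theta$ is an $s\times s$ matrix function and $\Lambda$ is an invertible $s\times s$ matrix. In (3.2), the lists $\kappa$ and $K$ contain fast and slow components, and $Z_{\mathrm f}$ is the fast block of $Z$.

**Definition 3.1.** A set $\mathcal F$ of $s\times s$ matrices is *triangularly accretive* if one similarity transformation makes all its members block upper triangular, with common block sizes and accretive diagonal blocks.

An *obstruction* for $\mathcal F$ consists of an $\mathcal F$-invariant subspace $\mathcal V\ne\{0\}$ and at most $s^2$ pairs $X_k\in\mathcal F$, $x_k\in\mathcal V$ such that

$$\operatorname{Re}\sum_kX_kx_kx_k^*\prec0\quad\text{on }\mathcal V.$$

**Lemma 3.2.** *A set that is not triangularly accretive has an obstruction.*

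*Proof.* We use induction on $s$. Consider the convex cone generated by all $\operatorname{Re}(Xxx^*)$ with $X\in\mathcal F$ and $x\in\mathbb C^s$. It lies in the space of Hermitian matrices, which has real dimension $s^2$. If the cone contains a negative definite matrix, Carathéodory's theorem gives an obstruction with $\mathcal V=\mathbb C^s$.

Otherwise, separation gives a nonzero $D\succeq0$ with $\operatorname{Re}(DX)\succeq0$ for all $X\in\mathcal F$. For $x\in\ker D$ we have $x^*\operatorname{Re}(DX)x=0$, and hence $0=2\operatorname{Re}(DX)x=DXx$. Thus $\ker D$ is invariant. On the quotient by $\ker D$, every $X$ is accretive in the inner product defined by $D$. Since $\mathcal F$ is not triangularly accretive, $\ker D$ is nonzero and the restriction of $\mathcal F$ to it is not triangularly accretive. The induction hypothesis applies to this restriction. ∎

The next lemma is the Poisson formula behind von Neumann's inequality.

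**Lemma 3.3.** *Let $Z$ be strictly dissipative and let $K$ be a list. There is a positive semidefinite matrix measure $\nu$, compactly supported in $\mathbb C^-$, such that*

$$[\Theta(Z)K,K]=\int\Theta\,d\nu$$

*for every $\Theta$ holomorphic on $\mathbb C^-$.*

*Proof.* If $\operatorname{Re}Z\preceq-\delta I$, then $\|Z+a\|^2\le a^2-2a\delta+\|Z\|^2$ for $a>0$. We can therefore choose $\|Z+a\|<r<a$. Put $X=(Z+a)/r$. For $|\tau|=1$,

$$P(\tau)=(\tau-X)^{-*}(I-X^*X)(\tau-X)^{-1}=I+\sum_{k\ge1}(\bar\tau^kX^k+\tau^kX^{*k})$$

is positive semidefinite. Power series expansion gives $g(Z)=\frac1{2\pi}\int g(-a+r\tau)P(\tau)\,|d\tau|$ for scalar holomorphic $g$. Take $d\nu=\frac1{2\pi}[P(\tau)K,K]\,|d\tau|$ on the circle $z=-a+r\tau$. ∎

**Lemma 3.4.** *Let $\Theta$ be defined on a nonempty set $\Omega\subset\mathbb C^-$. Put $\mathcal F=\Theta(\Omega)$ for (3.1) and $\mathcal F=\Theta(\Omega)\cup\{\Lambda\}$ for (3.2).*

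1. *If $\Omega=\mathbb C^-$, $\Theta$ is holomorphic, and $\mathcal F$ is triangularly accretive, then the equation has only the zero solution for every problem.*
2. *If $\mathcal F$ has an obstruction, then the equation has a nonzero solution for a problem in which $Z_{\mathrm f}$ is diagonal, has entries in $\Omega$, and has size at most $s^2$. In (3.2), at most $s$ slow components are needed.*

*Proof.* (1) Apply the triangularizing transformation to all lists. The sublists belonging to the last diagonal block satisfy an equation of the same form, with accretive coefficients.

For (3.1), put $Y=\Theta(Z_{\mathrm f})K$ on this block. Lemma 3.3 gives $\operatorname{tr}\operatorname{Re}[Y,K]\ge0$. Since $K=Z_{\mathrm s}Y$, strict dissipativity forces $Y=K=0$. For (3.2), use the same argument with $Y=(\Theta(Z_{\mathrm f})\kappa,\Lambda K)$. Then proceed upward through the blocks.

(2) Consider first (3.1), and write $X_k=\Theta(z_k)$. Let $Z_{\mathrm f}=\operatorname{diag}(z_k)$, let $K$ have columns $x_k$, and put $Y=\Theta(Z_{\mathrm f})K$. Then $\operatorname{Re}\langle Y_c,K_c\rangle<0$ for $0\ne c\in\mathcal V$, while $Y_c=K_c=0$ for $c\perp\mathcal V$.

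Thus $Y_c\mapsto K_c$ is a well-defined strictly dissipative map from a subspace into the whole space. Write it as $\left[\begin{smallmatrix}Z_{11}\\Z_{21}\end{smallmatrix}\right]$ with respect to this subspace and its orthogonal complement. The matrix

$$Z_{\mathrm s}=\begin{bmatrix}Z_{11}&-Z_{21}^*\\Z_{21}&-I\end{bmatrix}$$

is strictly dissipative and satisfies $K=Z_{\mathrm s}Y$.

For (3.2), form $Z_{\mathrm f}$ and $\kappa$ in the same way from the terms with $X_k=\Theta(z_k)$. If there are none, use one term with $x_k=0$. The remaining terms sum to $\operatorname{Re}(\Lambda S)$, where $S\succeq0$ has range in $\mathcal V$. Adding a small multiple of the projection onto $\mathcal V$ preserves strict negativity. We may therefore assume $S=KK^*$, where the $m=\dim\mathcal V$ columns of $K$ form a basis of $\mathcal V$.

Put $\eta=\Theta(Z_{\mathrm f})\kappa$, $\xi=\Lambda K$, $p_c=(\eta_c,\xi_c)$ and $q_c=(\kappa_c,K_c)$. Then $\operatorname{Re}\langle q_c,p_c\rangle<0$ for $0\ne c\in\mathcal V$, and $p_c=q_c=0$ for $c\perp\mathcal V$.

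Because $\Lambda$ is invertible, $c\mapsto\xi_c$ is a bijection from $\mathcal V$ onto $\mathbb C^m$. Every vector is thus uniquely of the form $(x,0)+p_c$ with $c\in\mathcal V$. Define

$$Zp_c=q_c,\qquad Z(x,0)=(Z_{\mathrm f}x,W_{\mathrm f}x),$$

where $W_{\mathrm f}$ is determined by

$$\langle W_{\mathrm f}x,\xi_c\rangle=-\langle Z_{\mathrm f}x,\eta_c\rangle-\langle x,\kappa_c\rangle\qquad(c\in\mathcal V).$$

This choice cancels the cross terms. For $u=(x,0)+p_c\ne0$,

$$\operatorname{Re}\langle Zu,u\rangle=\operatorname{Re}\langle Z_{\mathrm f}x,x\rangle+\operatorname{Re}\langle q_c,p_c\rangle<0 .$$

So $Z$ is strictly dissipative, has fast block $Z_{\mathrm f}$, and satisfies (3.2). ∎

### 3.2 Additive Test Problem

**Theorem 3.5 (Complete additive test).** *For a method (2.1) with $s$ slow stages, the following are equivalent.*

- *(a) The method is stable for all additive problems.*
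- *(b) It is stable for all additive problems of dimension at most $s^2$ with diagonal $Z_{\mathrm f}$.*
- *(c) Condition (2.3) holds, and $\Phi_\lambda(\mathbb C^-)$ is triangularly accretive for each $\lambda\in\mathbb E$.*

*Proof.* Under (2.3), the fast stages can be eliminated from (2.2). What remains is (3.1) with $\Theta=\Phi_\lambda$. Thus (c) implies (a) by Lemma 3.4(1), and (a) trivially implies (b).

Assume (b) and fix $\lambda$. By the scalar case, the polynomials $z\mapsto\det(I-\mathbf A_\lambda\operatorname{diag}(zI,-\varepsilon I))$ have no zeros in $\mathbb C^-$ for $\varepsilon>0$. Their limit as $\varepsilon\to0$ is $\det(I-z\mathbf A^{\mathrm{ff}}_\lambda)$, which equals one at $z=0$. Hurwitz's theorem gives (2.3). Lemmas 3.2 and 3.4(2) give the rest of (c). ∎

**Remark (Multipliers).** If $\Phi_\lambda(\mathbb C^-)$ has no nontrivial common invariant subspace, the criterion asks for $D_\lambda\succ0$ with $\operatorname{Re}(D_\lambda\Phi_\lambda(z))\succeq0$ on $\mathbb C^-$. This is a convex feasibility problem in $s^2$ real unknowns. The dependence on $\lambda$ plays the role of the multipliers of Nevanlinna and Odeh [11].

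**Remark (Exact fast solves).** On a linear problem, a multirate infinitesimal method [14] has the form

$$y_{n+1}=e^{Z_{\mathrm f}}y_n+v(Z_{\mathrm f})^TK,\qquad K=Z_{\mathrm s}\big(u(Z_{\mathrm f})y_n+\Phi(Z_{\mathrm f})K\big)$$

with entire coefficients. Its reduced equation is (3.1) with $\Theta=\Phi+uv^T/(\lambda-e^z)$. Lemma 3.4 requires only holomorphy, so (a) and (b) are equivalent for these methods too.

### 3.3 Component Test Problem

**Theorem 3.6 (Complete component test).** *Let the slow block $\mathbf A^{\mathrm{ss}}$ of $\mathbf A$ be invertible. The following are equivalent.*

- *(a) The method is stable for all component problems.*
- *(b) It is stable for all component problems with at most $s^2$ fast components, at most $s$ slow components, and diagonal $Z_{\mathrm f}$.*
- *(c) Condition (2.3) holds. For each $\lambda\in\mathbb E$, the matrices $\Lambda_\lambda$ and $\Phi_\lambda(z)$, $z\in\mathbb C^-$, are invertible, and $\{\Lambda_\lambda\}\cup\Theta_\lambda(\mathbb C^-)$ is triangularly accretive, where $\Theta_\lambda=\Psi_\lambda\Phi_\lambda^{-1}$.*

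*Proof.* We omit the subscript $\lambda$ when it is fixed. Under (2.3), equation (2.2) reduces to

$$K=W_{\mathrm f}\eta+Z_{\mathrm s}\xi,\qquad \eta=\Psi(Z_{\mathrm f})W_{\mathrm s}K,\qquad \xi=\Lambda K. \tag{3.3}$$

Suppose that $\Lambda$ is invertible and that $\Phi$ is invertible on the spectrum of $Z_{\mathrm f}$. Given (3.3), put $\kappa=Z_{\mathrm f}\eta+W_{\mathrm s}\xi=\Phi(Z_{\mathrm f})W_{\mathrm s}K$. Then $\eta=\Theta(Z_{\mathrm f})\kappa$, so (3.2) holds.

Conversely, the fast row of (3.2) and the identity

$$I-z\Theta(z)=\Lambda\Phi(z)^{-1} \tag{3.4}$$

give $\kappa=\Phi(Z_{\mathrm f})W_{\mathrm s}K$, and then (3.3) follows. Hence (3.2) and (3.3) have nonzero solutions simultaneously. By Lemma 3.4(1), (c) implies (a). Clearly (a) implies (b).

Assume (b). Diagonal $2\times2$ problems give (2.3), and also $\det(\Lambda_\lambda+\varepsilon I)\ne0$ for all $\varepsilon>0$ and $\lambda\in\mathbb E$. Since $\Lambda_\infty$ is invertible, Hurwitz's theorem in $\lambda$ shows that every $\Lambda_\lambda$ is invertible.

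As $\Phi(0)=\Lambda$, the rational function $\det\Phi$ has finitely many zeros. Let $\Omega$ be $\mathbb C^-$ with these zeros removed. By Lemmas 3.2 and 3.4(2), the set $\{\Lambda\}\cup\Theta(\Omega)$ is triangularly accretive.

Let $\Theta_j$ be the diagonal blocks in the triangular form. Each rational function $x^*\Theta_j(z)x$ has nonnegative real part on $\Omega$, so it has no pole in $\mathbb C^-$. By polarization, neither has $\Theta_j$. Now (3.4) shows that

$$\det\Lambda/\det\Phi(z)=\prod_j\det(I-z\Theta_j(z))$$

is holomorphic on $\mathbb C^-$. Therefore $\Omega=\mathbb C^-$, which proves (c). ∎

For one slow stage, the scalar problem is thus a complete additive test. If that stage is implicit, the complex strictly dissipative $2\times2$ problem is a complete component test.

### 3.4 Comparison of Test Problem Sizes

With two or more slow stages, these small tests no longer suffice.

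**Theorem 3.7 (The size $s^2$ is optimal).** *Let $s\ge2$. There are consistent methods with $s$ slow stages and the following properties.*

1. *Method I is a GARK method. It is stable for all additive problems of dimension less than $s^2$. For some additive problem of dimension $s^2$, its amplification matrix has an eigenvalue outside the closed unit disc.*
2. *Method II is a two-step method with $\mathbf A^{\mathrm{ss}}=I$. It is stable for all component problems with fewer than $s^2$ fast components. For some component problem with $s^2$ fast components, its amplification matrix has an eigenvalue outside the closed unit disc.*

*Proof.* We place an obstruction at $s^2$ fast frequencies, arrange that all of them are needed, and damp every other frequency.

**Step 1: The methods.** Fix $M\ge4s^2$. Put $R(z)=(1-z/M)^{-M}$, $b=\mathbb 1/s$, $\Pi=\mathbb 1b^T$ and $\mu=1/(\lambda-1)$. Note that $\Pi$ is an orthogonal projection and that $\operatorname{Re}\mu>-1/2$ on $\mathbb E$. Let $G$ be a real rational $s\times s$ matrix function without poles in the closed left half-plane or at infinity.

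Method I begins with $M$ backward Euler micro-steps and reads

$$\tilde y=R(Z_{\mathrm f})y_n,\qquad K=Z_{\mathrm s}\big(\mathbb 1\tilde y+G(Z_{\mathrm f})K\big),\qquad y_{n+1}=\tilde y+b^TK .$$

Method II stores an additional vector $g_n$ and reads

$$(\kappa,K)=Z\big(\mathbb 1(y_n^{\mathrm f}+R(Z_{\mathrm f})g_n)+G(Z_{\mathrm f})\kappa,\ \mathbb 1y^{\mathrm s}_n+K\big),$$

$$y_{n+1}=y_n+b^T(\kappa,K),\qquad g_{n+1}=b^T\kappa .$$

To put these in the form (2.1), take a real minimal realization $G(z)=G_0+zG_1(I-zG_2)^{-1}G_3$, and similarly for $R$. Each product $Z_{\mathrm f}X$ in the resulting linear systems can be evaluated by fast stages as $H(f^{\mathrm f}(y_n+X)-f^{\mathrm f}(y_n))$. These stages are uniquely determined because $I-zG_2$ is invertible on $\mathbb C^-$. All stages equal $y_n+O(H)$, so both methods are consistent.

Equation (2.2) reduces to (3.1) for Method I, and to (3.2) with $\Lambda=I+\mu\Pi$ for Method II. In both cases $\Theta_\lambda=G+\theta_\lambda\Pi$, where

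$$\theta_\lambda=\frac{R}{\lambda-R}\quad\text{(I)},\qquad\theta_\lambda=\mu+\frac R\lambda\quad\text{(II)}.$$

**Step 2: The frequencies.** Since $\arg R(i\omega)=M\arctan(\omega/M)$, there are distinct $\omega_1,\dots,\omega_{s^2}>0$ with $R(i\omega_j)=ir_j$ and $0<r_j<1$. Call the points $\pm i\omega_j$ *nodes*, and put $\lambda_0=-i$.

Define $m_\lambda=\operatorname{Re}\theta_\lambda$ for Method I and $m_\lambda=-\frac12+\operatorname{Re}(R/\lambda)$ for Method II. These functions have three properties.

- For $\lambda\in\mathbb E$, we have $\operatorname{Re}\theta_\lambda\ge m_\lambda\ge-3/2$ on $\mathbb C^-$.
- The function $m_\lambda(z)$ is jointly continuous for $\lambda\in\overline{\mathbb E}$ and $z$ near a node.
- The function $\lambda\mapsto m_\lambda(i\omega_j)$ has its unique minimum on $\overline{\mathbb E}$ at $\lambda_0$, where it equals $\operatorname{Re}\theta_{\lambda_0}(i\omega_j)$.

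The last property holds because $t=R(i\omega_j)/\lambda$ ranges over $|t|\le r_j$. Both $\operatorname{Re}t$ and $\operatorname{Re}(t/(1-t))$ are minimized only at $t=-r_j$.

**Step 3: The obstruction.** Consider the connected real analytic manifold of pairs $(x,v)$ in $\mathbb C^s$ with $\|x\|=1$ and $x^*v=0$. The matrices $\operatorname{Re}(vx^*)$ are traceless. They include $e_1e_1^*-e_2e_2^*$ for every orthonormal pair $e_1,e_2$, so they span the traceless Hermitian matrices. This space has dimension $s^2-1$.

A nonzero real analytic function has a nowhere dense zero set. We can therefore successively choose $s^2$ pairs $(x_j,v_j)$ with $\Pi x_j\ne0$ such that any $s^2-1$ of the matrices $Q_j=\operatorname{Re}(v_jx_j^*)$ are linearly independent. After scaling the $v_j$ by nonzero real numbers,

$$\sum_j\sigma_jQ_j=0\quad\Longleftrightarrow\quad\sigma_1=\dots=\sigma_{s^2}. \tag{3.5}$$

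The $x_j$ span $\mathbb C^s$. Indeed, if $c$ is orthogonal to all of them, then $cc^*$ is orthogonal to all $Q_j$. It is then a multiple of $I$, so $c=0$.

Put $E_j=I-x_jx_j^*+v_jx_j^*-x_jv_j^*$. Then $E_jx_j=v_j$ and $\operatorname{Re}E_j=I-x_jx_j^*$. By interpolation at the nodes, there is a real matrix polynomial $L$ in $\varphi(z)=1/(1-z)$ with

$$L(i\omega_j)=E_j-\theta_{\lambda_0}(i\omega_j)\Pi.$$

For a large integer $N$, define

$$q(z)=\Big(1-\sum_j\frac z{z^2+\omega_j^2}\Big)^{-1},\qquad G=L+\Big(Nq-\frac1N\Big)I .$$

Each term $-z/(z^2+\omega_j^2)$ has nonnegative real part in the left half-plane. Hence $q$ is holomorphic on the closed left half-plane, including infinity. It vanishes at the nodes and has positive real part everywhere else on that set.

It follows that

$$\operatorname{Re}\sum_j\Theta_{\lambda_0}(i\omega_j)x_jx_j^*=-\frac1N\sum_jx_jx_j^*\prec0 .$$

This inequality persists when $\lambda_0$ is moved slightly into $\mathbb E$ and the $i\omega_j$ slightly into $\mathbb C^-$. By Lemma 3.4(2), equation (2.2) has a nonzero solution with finite $|\lambda|>1$ and fast dimension at most $s^2$.

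**Step 4: Every instability concentrates at the nodes.** Suppose that, along a sequence $N\to\infty$, the reduced equation has nonzero solutions for some problems and some $\lambda_N\in\mathbb E$.

For Method I, rename the solution $\kappa$ and put $S_N=0$. For Method II, put $S_N=\operatorname{Re}[\Lambda K,K]$, so that $\operatorname{tr}S_N\ge\|K\|^2/2$. Let $\nu_N$ be the measure of Lemma 3.3 for $Z_{\mathrm f}$ and $\kappa$. Dissipativity gives

$$\operatorname{Re}\int\Theta_{\lambda_N}\,d\nu_N+S_N\preceq0. \tag{3.6}$$

In particular $\kappa\ne0$, and we normalize $\operatorname{tr}\nu_N$ to have mass one. Taking the trace yields

$$\int\operatorname{tr}\big((\operatorname{Re}L+m_{\lambda_N}\Pi)\,d\nu_N\big)+N\int\operatorname{Re}q\;d\operatorname{tr}\nu_N+\operatorname{tr}S_N\le\frac1N. \tag{3.7}$$

Pass to a subsequence with $\lambda_N\to\lambda_*\in\overline{\mathbb E}$ and $\nu_N\to\nu$ weakly on the compactified half-plane. The first term in (3.7) is bounded below, so $\nu$ is supported on the nodes. Since the first integrand is bounded below everywhere and converges uniformly near the nodes,

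$$\sum_{z=\pm i\omega_j}\operatorname{tr}\big((\operatorname{Re}L(z)+m_{\lambda_*}(z)\Pi)\,\nu(\{z\})\big)+\limsup\operatorname{tr}S_N\le0 .$$

At $z=i\omega_j$, the matrix multiplying $\nu(\{z\})$ is

$$I-x_jx_j^*+\big(m_{\lambda_*}(i\omega_j)-m_{\lambda_0}(i\omega_j)\big)\Pi.$$

It is positive semidefinite. Because $\Pi x_j\ne0$, it is positive definite unless $\lambda_*=\lambda_0$. At $-i\omega_j$, the conjugate statement holds with $\bar\lambda_0$.

Therefore $\lambda_*=\pm i$. Conjugating the problems if necessary, assume $\lambda_*=\lambda_0$. Then

$$\nu=\sum_j\sigma_jx_jx_j^*\,\delta_{i\omega_j},\qquad\sigma_j\ge0,\qquad\sum_j\sigma_j=1 .$$

Moreover $S_N\to0$, since in Method II $K\to0$ and $\Lambda$ stays bounded.

The functions $\theta_{\lambda_N}$ now converge uniformly on the closed half-plane. Drop the positive semidefinite term $N\int\operatorname{Re}q\,d\nu_N$ from (3.6) and pass to the limit. This gives $\sum_j\sigma_jQ_j\preceq0$. The sum is traceless and hence zero. By (3.5), every $\sigma_j$ is positive.

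**Step 5: Counting dimensions.** Suppose that the fast dimension is some $d<s^2$ along a subsequence. The characteristic polynomials $p_N$ of $\varphi(Z_{\mathrm f})$ have bounded roots, so we may assume that they converge to a monic polynomial $p$ of degree $d$.

Choose $j$ with $p(\varphi(i\omega_j))\ne0$, and choose a polynomial $e$ with $e(\varphi(i\omega_k))=\delta_{jk}$. The Cayley–Hamilton theorem and Lemma 3.3 give

$$0=\int(ep_N)(\varphi(z))\,d\nu_N\longrightarrow p(\varphi(i\omega_j))\,\sigma_jx_jx_j^*\ne0,$$

a contradiction.

Thus, for all large $N$, both methods are stable whenever the fast dimension is below $s^2$. Step 4 also excludes $\lambda_N=\infty$, so their stage equations are solvable for every problem. The value of $\lambda$ found in Step 3 is therefore an eigenvalue of $T$, and its problem has fast dimension exactly $s^2$. ∎

### 3.5 Norm Estimates and Conditional Stability

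One more dimension controls norms as well as eigenvalues. The same argument applies when the matrices are bounded, as is required for explicit methods.

**Theorem 3.8 (Norm bounds).** *Fix $c_{\mathrm f},c_{\mathrm s}\in\mathbb C$ and $r_{\mathrm f},r_{\mathrm s}>0$. Consider all additive splittings with*

$$\|Z_{\mathrm f}-c_{\mathrm f}\|\le r_{\mathrm f},\qquad\|Z_{\mathrm s}-c_{\mathrm s}\|\le r_{\mathrm s}.$$

*If a method is stable for those of dimension at most $s^2+1$, it is stable for all of them. In that case the suprema of $\|T\|$ and of $\|(\lambda-T)^{-1}\|$, for each $|\lambda|>1$, do not change when restricted to dimension at most $s^2+1$.*

*Proof.* Write $Z_{\mathrm s}=c_{\mathrm s}+r_{\mathrm s}U$ with $\|U\|\le1$. If $Y$ is the list of slow stages, put $X=UY$, so that $[X,X]\preceq[Y,Y]$.

Consider the stage and update equations defining $o=Tx$ or $o=(\lambda-T)^{-1}x$, and treat $X$ as given data. Scalar stability at the points $(z,c_{\mathrm s})$ lets us solve them in the form

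$$(o,Y)=\mathcal E(Z_{\mathrm f})(x,X),$$

where $\mathcal E$ is rational without poles on $|z-c_{\mathrm f}|\le r_{\mathrm f}$. An instability is a solution with $x=0$ and $\sigma:=\|X\|^2>0$. A violation of a norm bound $\gamma$ is a solution with $\sigma:=\|o\|^2-\gamma^2\|x\|^2>0$.

By Sz.-Nagy's theorem [19], the powers of the contraction $(Z_{\mathrm f}-c_{\mathrm f})/r_{\mathrm f}$ are compressions of the powers of a unitary operator $\mathcal U$ on a larger Hilbert space. Replace $Z_{\mathrm f}$ by $c_{\mathrm f}+r_{\mathrm f}\mathcal U$ and keep the data $(x,X)$. The old $(o,Y)$ is the projection of the new one. Hence $\sigma>0$ and $[Y,Y]-[X,X]\succeq0$ still hold.

By the spectral theorem, the pair $(\sigma,[Y,Y]-[X,X])$ is an integral of the corresponding pairs for scalar $z$ on the boundary circle and unit data vectors. In the instability case, these data vectors have $x=0$. The scalar pairs form a compact subset of a real space of dimension $s^2+1$. By Carathéodory's theorem, the integral is a nonnegative combination of at most $s^2+1$ of them.

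Their direct sum gives a diagonal $Z_{\mathrm f}$ and new lists with $\sigma>0$ and $[X,X]\preceq[Y,Y]$. The map $Y_c\mapsto X_c$ is a contraction. Extending it by zero gives a new $U$, and so the same violation occurs in dimension at most $s^2+1$. ∎

**Corollary 3.9.** *Suppose that the stage equations are solvable and $\sup_n\|T^n\|\le C$ for all additive problems of dimension at most $s^2+1$. Then every additive problem satisfies*

$$\|T\|\le C,\qquad\|(\lambda-T)^{-1}\|\le\frac C{|\lambda|-1}\quad(|\lambda|>1),\qquad\|T^n\|\le e(n+1)C .$$

*In particular, contractivity in dimension at most $s^2+1$ implies contractivity in all dimensions.*

*Proof.* As in Lemma 3.3, every additive problem belongs to a class of Theorem 3.8 whose two discs lie in $\mathbb C^-$. All members of that class are strictly dissipative. The Neumann series gives the resolvent bound in small dimensions, and Theorem 3.8 transfers the first two bounds. For the last bound, apply Cauchy's formula on $|\lambda|=1+1/n$. ∎

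## 4 The Compound-Fast Backward Euler Method

The compound-fast strategy [13, 17] takes a macro-step for the whole system and then recomputes the fast components. With backward Euler, the macro-step gives $y^{\mathrm s}_{n+1}=y_n^{\mathrm s}+K$. Micro-step $\ell=1,\dots,M$ is a backward Euler step in which the slow components equal $y_n^{\mathrm s}+a_\ell K$, for real coupling coefficients $a_\ell$.

Hundsdorfer and Savcenco [9] analyzed the case $M=2$ for $2\times2$ problems, and for larger systems under structural assumptions. Theorem 3.6 settles all couplings and all ratios.

**Theorem 4.1.** *The method is stable for all component problems if and only if $a_\ell=\ell/M$ for every $\ell$ and $M\le6$.*

*Proof.* Put $u=(1-z/M)^{-1}$, $R=u^M$, $\mu=1/(\lambda-1)$, and

$$\alpha=\frac{R-1}z=\frac1M\sum_{k=1}^Mu^k,\qquad\beta=\frac1M\sum_{\ell=1}^M(a_\ell-1)u^{M-\ell+1}.$$

Here $s=1$, condition (2.3) holds, and $\Lambda=1+\mu$ has positive real part. By Theorem 3.6 and (3.4), stability means that each $\Theta_\lambda$ is holomorphic on $\mathbb C^-$ with nonnegative real part.

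For an eigenmode, the compound stage is $\eta=y^{\mathrm f}+\kappa$, $\xi=(1+\mu)K$, and it satisfies $W_{\mathrm s}\xi=(1-z)\kappa-zy^{\mathrm f}$. The micro-steps give

$$(\lambda-R)y^{\mathrm f}=\big(\alpha+(1-1/\lambda)\beta\big)W_{\mathrm s}\xi.$$

Eliminating $y^{\mathrm f}$ yields

$$\Theta_\lambda=1+\mu\,\frac{(1-z)\big(\alpha+(1-1/\lambda)\beta\big)}{1+z\beta/\lambda}.$$

Let $\mu\to\infty$ along arbitrary rays in the right half-plane. Stability forces $(1-z)\alpha/(1+z\beta)$ to be real on $\mathbb C^-$. It is therefore constant, and equal to its value one at $z=0$. Equivalently,

$$z\beta=\alpha-R. \tag{4.1}$$

The powers of $u$ are linearly independent, so (4.1) has at most one solution $(a_\ell)$. For $a_\ell=\ell/M$ we have $\beta=-M^{-2}\sum_k(k-1)u^k$, and (4.1) follows from $zu^k=M(u^k-u^{k-1})$. With this coupling,

$$\Theta_\lambda=1+\mu+\frac t{1+zt},\qquad t=\frac{\beta(z)}\lambda. \tag{4.2}$$

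We have $\operatorname{Re}(1+\mu)\ge1/2$ for $|\lambda|\ge1$, $\lambda\ne1$, with equality on the unit circle. For $z=i\omega$, the last term in (4.2) has real part at least $-1/2$ exactly when

$$1+2\operatorname{Re}\big((1+i\omega)t\big)+\omega^2|t|^2\ge0 .$$

The minimum of the left side over $|t|=\rho$ is

$$1-2\rho\sqrt{1+\omega^2}+\omega^2\rho^2. \tag{4.3}$$

Suppose $M\le6$. Appendix A shows that $\rho=|\beta(i\omega)|$ satisfies

$$2\rho+\omega^2\rho^2\le1\qquad(\omega\in\mathbb R). \tag{4.4}$$

This says that $\rho\le1/(1+\sqrt{1+\omega^2})$, which is the smallest root of (4.3). Thus the required bound holds on the imaginary axis for every $\lambda\in\mathbb E$.

Furthermore, $|z\beta|<1$ on the axis and $z\beta\to0$ at infinity. By the maximum principle, the last term in (4.2) is bounded and holomorphic on $\mathbb C^-$, and its real part is at least $-1/2$ there. The method is stable.

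Suppose $M\ge7$ and take $\omega=2$. By (4.1),

$$4|\beta(2i)|=|re^{i\vartheta}-1|,\qquad re^{i\vartheta}=(1-2i)R(2i).$$

Here $1.68<\sqrt5\,e^{-2/7}\le r<\sqrt5$, and $\vartheta=M\arctan(2/M)-\arctan2$ lies in $(0.838,0.893)$. Therefore $\cos\vartheta<0.67$ and

$$(\sqrt5-1)^2<1.57<r^2-2r\cos\vartheta+1<(\sqrt5+1)^2 .$$

So $|\beta(2i)|$ lies strictly between the roots $(\sqrt5\pm1)/4$ of (4.3). It follows that $\operatorname{Re}\Theta_\lambda(2i)<0$ for $\lambda$ in an arc of the unit circle. This persists for nearby $\lambda\in\mathbb E$ and $z\in\mathbb C^-$, so the method is unstable. ∎

**Remark (The real 2D test misses this threshold).** Take linear interpolation and real $z<0$. Then $|\beta|<1/2$ and $0\le z\beta<1$, so (4.2) has positive real part for every $M$. The method is therefore stable for every real $2\times2$ component problem. For $M\ge7$, Theorem 3.6 nevertheless gives an unstable complex $2\times2$ problem, that is, a real system with two fast and two slow components.

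## 5 Conclusions

For dissipative linear systems, the stability of a multirate method is decided by a test problem whose size depends only on the number of slow stages. The fast dimension $s^2$ is sufficient for both kinds of partitioning, and it is optimal over the class (2.1). With one slow stage, the scalar and complex dissipative $2\times2$ tests are complete. No test of fixed size is complete for all methods.

Several questions are not settled here. The component theorem assumes an invertible slow coefficient matrix, and its optimality is shown with a two-step method. The norm estimates concern additive problems, and we do not know whether the factor $n+1$ in Corollary 3.9 can be removed. Nonlinear stability and $A(\alpha)$-stability with nonnormal sectorial matrices also remain outside this analysis.

## Appendix A Proof of Inequality (4.4)

For $z=i\omega$, put $x=|u|^2\in(0,1]$. Then $u+\bar u=2x$ and $\omega^2=M^2(1-x)/x$. With

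$$Q=|1+2u+\dots+(M-1)u^{M-2}|^2,$$

inequality (4.4) becomes

$$J:=2x\sqrt Q+x(1-x)Q\le M^2 .$$

For $M=1$ we have $Q=0$. For $2\le M\le4$, use $\sqrt Q\le m:=M(M-1)/2$ to obtain

$$J\le x(2m+m^2-m^2x)\le(m+2)^2/4\le M^2.$$

In the remaining cases, expansion gives

$$M=5:\quad Q=1+2x-7x^2+104x^3=100x^2+(1-x)(1+3x-104x^2),$$

$$M=6:\quad Q=1+2x+3x^2-66x^3+285x^4=225x^4+(1-x)(1+3x+6x^2-60x^3).$$

If $x\le1/2$, then $Q\le21$ and $J<10$. If $x\ge1/2$, the last factor in each line is negative. Using $3x^2\le1+2x^3$ and $5x^3\le2+3x^5$, we find

$$M=5:\quad J\le20x^2+100x^3(1-x)\le\tfrac{20}3+x^3\big(\tfrac{340}3-100x\big)<24.1,$$

$$M=6:\quad J\le30x^3+225x^5(1-x)\le12+x^5(243-225x)<35.92 .$$

The last polynomials in these two lines attain their maxima at $x=0.85$ and $x=0.9$, respectively. This proves (4.4).
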